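# ON FIRST-FIT EDGE COLORING IN RANDOM ORDER

Claude

*Autonomous unpublished manuscript*

The edges of a multigraph with $n$ vertices and maximum degree $\Delta$ arrive in uniformly random order. Each edge takes the least color not yet present at either of its ends. We ask whether this rule, First-Fit, is asymptotically optimal when $\Delta$ is much larger than $\ln n$. We show that it is not: there are bipartite multigraphs on ten vertices on which, with probability tending to 1 as $\Delta\to\infty$, it uses at least $(1+\eta)\Delta$ colors, for a constant $\eta>0$. We prove also that First-Fit does use only $(1+o(1))\Delta$ colors on regular expanders, including complete and complete bipartite graphs, on their random subgraphs, and on graphs with spectral radius $o(\Delta)$.

**1. Introduction.** We consider the simplest way to color edges online. The edges of a loopless multigraph $G$, with $n\ge2$ vertices and maximum degree $\Delta$, are presented in uniformly random order. Colors are positive integers, and a color is *free* at a vertex if no earlier edge at that vertex has received it. *First-Fit* gives each edge the least color that is free at both its ends. When $G$ is bipartite, this amounts to giving each packet in a switch the first time slot in which its input and output ports are both idle.

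First-Fit never needs more than $2\Delta-1$ colors, whereas $\Delta$ colors suffice offline if $G$ is bipartite, and $\Delta+1$ if $G$ is simple. Bar-Noy, Motwani and Naor [3] showed that for small $\Delta$ no online algorithm improves on $2\Delta-1$. For large $\Delta$ much more is possible. In the random-order model, Aggarwal, Motwani, Shah and Zhu [1] obtained $(1+o(1))\Delta$ colors for regular multigraphs with $\Delta/n^2\to\infty$. For simple graphs with $\Delta/\ln n\to\infty$, Bahmani, Mehta and Motwani [2] obtained about $1.26\Delta$ colors, and Bhattacharya, Grandoni and Wajc [4] obtained $(1+o(1))\Delta$. Dudeja, Goswami and Saks [9] showed that it is enough to pick a uniformly random available color from a palette of size $(1+\varepsilon)\Delta$. For simple graphs, $(1+o(1))\Delta$ colors can now be achieved even in adversarial order [5, 6].

These results leave open whether First-Fit itself, which needs no knowledge of $\Delta$, is asymptotically optimal in random order. For $\Delta/\ln n\to\infty$ we know of no published example on which it fails to be, and of no proof that it succeeds even on the complete graph. (For First-Fit *vertex* coloring in random order, see, e.g., [7].) We answer the question in the negative for bipartite multigraphs, and in the positive for two wide classes of graphs. We do not settle it for arbitrary simple graphs.

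Let $\mathrm{FF}(G)$ be the number of colors that First-Fit uses. Asymptotic statements refer to a sequence of multigraphs, along which $n$ may be bounded, and *a.a.s.* means with probability tending to 1. Let $A$ be the adjacency matrix of $G$, counting multiplicities, and let $\|\cdot\|$ denote the spectral norm. Our first result holds for every multigraph.

THEOREM 1.1. *If $\Delta/\ln n\to\infty$, then a.a.s.*
$$\mathrm{FF}(G)\le \Delta+\|A\|+o(\Delta).$$

If $G$ has an orientation with all out-degrees at most $k$, then $\|A\|\le2\sqrt{k\Delta}$. Thus, in this range of $\Delta$, First-Fit is asymptotically optimal on forests, on simple planar graphs, and whenever the degeneracy is $o(\Delta)$.

For regular graphs $\|A\|=\Delta$, and Theorem 1.1 gives nothing. Suppose then that $G$ is $\Delta$-regular. If $G$ is bipartite, let $J$ be the matrix with entry $2/n$ for vertices on opposite sides and entry 0 otherwise. If not, let all entries of $J$ be $1/n$. Put $\lambda(G)=\|A/\Delta-J\|$. Let $G_p$ be the subgraph obtained by keeping each edge independently with probability $p$.

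THEOREM 1.2. *Let $G$ be $\Delta$-regular with $\lambda(G)\to0$, and let $p\in(0,1]$ satisfy $p\Delta/\ln n\to\infty$. Then a.a.s.*
$$\mathrm{FF}(G_p)=(1+o(1))p\Delta .$$

In particular, First-Fit a.a.s. uses $(1+o(1))n$ colors on $K_n$ and on $K_{n,n}$, and $(1+o(1))np$ colors on $G(n,p)$ when $np/\ln n\to\infty$.

Our main result shows that some hypothesis on $G$ is needed, however large $\Delta$ may be. Given a simple graph $H$, form $H^{(k)}$ by subdividing every edge once and then replacing every edge by $k$ parallel copies. If $H$ is $d$-regular with $d\ge3$, then $H^{(k)}$ is bipartite with maximum degree $\Delta=dk$. By König's theorem it can be edge-colored with $\Delta$ colors.

THEOREM 1.3. *Let $H$ be a fixed $d$-regular simple graph, where $d\ge3$. There is a constant $\eta=\eta(H)>0$ such that, as $k\to\infty$, a.a.s.*
$$\mathrm{FF}(H^{(k)})\ge(1+\eta)\Delta .$$

The choice $H=K_4$ gives an example on ten vertices.

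The closest ideas that we know come from the study of longest-queue-first scheduling by Dimakis and Walrand [8]. They analyze the set of queues tied for highest priority, using a "local pooling" condition on its maximal schedules. They also show that stability can depend on the fluctuations of the arrivals as well as on their rates. Inequality (6) below is in the spirit of local pooling, and the classes in Section 5 play the part of their tied sets.

Sections 2 and 3 contain the proofs of Theorems 1.1 and 1.2. The remaining proofs are independent of these. In Section 4 we describe the color classes of First-Fit by a Markov chain. In Section 5 we derive balance equations that would have to hold if First-Fit were optimal, and in Section 6 we show that they have no solution.

We shall use two standard inequalities. Let $X_i$ be independent symmetric $n\times n$ random matrices with mean zero, $\|X_i\|\le1$ and $\|\sum_i\mathbf E X_i^2\|\le v$. Then the matrix Bernstein inequality ([10], Theorem 1.4) gives
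$$\mathbf{Pr}\Big(\Big\|\sum_iX_i\Big\|\ge x\Big)\le2n\exp\Big(-\frac{x^2}{2v+2x/3}\Big).\tag{1}$$
Next, let $N_t$ be a counting process with continuous compensator $\Lambda_t$, and let $0<\kappa\le1$. Since $\exp(\kappa N_t-(e^\kappa-1)\Lambda_t)$ is a supermartingale,
$$\mathbf{Pr}\big(N_t\ge(1+\kappa)\Lambda_t+x\big)\le e^{-\kappa x}.\tag{2}$$

**2. A spectral bound: proof of Theorem 1.1.** Give the edges independent arrival times, uniform on $[0,\Delta]$. Let $F(t)$ be the largest color used by time $t$, so that $\mathrm{FF}(G)=F(\Delta)$.

Consider a fixed time interval $(s,s+L]$ with $L/\ln n\to\infty$. By the scalar case of (1), a.a.s. no vertex receives more than $3L/2$ edges in it. Each edge arriving in the interval then meets fewer than $3L-1$ other such edges, and so
$$F(s+L)-F(s)\le3L\qquad\text{a.a.s.}\tag{3}$$

Let $A_t$ be the adjacency matrix of the edges that arrive after time $t$, and let $R_t=A_t/(\Delta-t)$. Given the past, an edge between $u$ and $v$ arrives at rate $R_t(u,v)$.

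LEMMA 2.1. *Fix $\varepsilon,\kappa\in(0,1)$, and let $\Delta/\ln n\to\infty$. Then a.a.s., for all $t\le(1-\varepsilon)\Delta$, we have $\|R_t-A/\Delta\|\le\kappa$ and every row sum of $R_t$ is at most $1+\kappa$.*

PROOF. Let $E_t=A_t-(1-t/\Delta)A$. This is a sum of independent centered matrices, one for each edge, to which (1) applies with $v=\Delta$. The scalar case of (1) applies in the same way to each row sum.

Fix $\beta\le\kappa\varepsilon/4$ with $1/\beta$ a positive integer. A.a.s., at every multiple $t$ of $\beta\Delta$, the norm and the absolute values of the row sums of $E_t$ are at most $\beta\Delta$. Each vertex then receives at most $2\beta\Delta$ edges between consecutive multiples. Hence the same bounds hold for all $t$ with $4\beta\Delta$ in place of $\beta\Delta$. Finally, $R_t-A/\Delta=E_t/(\Delta-t)$. $\square$

For an integer $c\ge0$, let $Q^c_t(u,v)=R_t(u,v)$ if no color at most $c$ is free at both $u$ and $v$ at time $t$, and let $Q_t^c(u,v)=0$ otherwise. This is the rate of arrival of edges $uv$ that get a color above $c$. Write $w(Q)$ for the sum of $\|Q\|$ and the largest row sum of $Q$.

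LEMMA 2.2. *Fix $0\le s<t<\Delta$, an integer $c\ge0$, and reals $0<\alpha\le1$ and $b,x>0$. The probability that $F(s)\le c$, that $w(Q^c_r)\le b$ for all $r\in[s,t]$, and that*
$$F(t)>c+(1+\alpha)^2b(t-s)+x$$
*is at most $ne^{-\alpha x}$.*

PROOF. For each vertex $v$ let
$$Y_v=\frac12+\alpha\sum_{j\ge1:\ c+j\text{ is used at }v}(1+\alpha)^{j-1},$$
and let $\Phi=\sum_vY_v^2$. If $F(s)\le c$, then $\Phi(s)=n/4$.

Suppose that an edge $uv$ gets color $c+j$ with $j\ge1$. Each of $c+1,\dots,c+j-1$ is already used at $u$ or at $v$, so just before the arrival $Y_u+Y_v\ge(1+\alpha)^{j-1}$. Thus $Y_u$ and $Y_v$ each increase by at most $\alpha(Y_u+Y_v)$, and $\Phi$ increases by at most $2\alpha(1+\alpha)(Y_u+Y_v)^2$. Just after the arrival $Y_u+Y_v\ge(1+\alpha)^j$, so from then on
$$\Phi\ge\tfrac12(1+\alpha)^{2j}\ge\tfrac12e^{2\alpha j/(1+\alpha)}.\tag{4}$$

For $Q=Q_r^c$ we have
$$\sum_{\{u,v\}}Q(u,v)(Y_u+Y_v)^2=\sum_uY_u^2\sum_vQ(u,v)+\langle Y,QY\rangle\le w(Q)\Phi .$$
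Hence $e^{-2\alpha(1+\alpha)b(r-s)}\Phi(r)$, for $r\ge s$ and stopped when $w(Q^c_r)$ first exceeds $b$, is a nonnegative supermartingale. On the event in the lemma it starts at $n/4$, and by (4) it is at least $\frac12e^{\alpha x}$ at time $t$. Markov's inequality, applied conditionally on the history up to time $s$, gives the result. $\square$

To prove Theorem 1.1, fix $\varepsilon\in(0,1)$ and put $b=1+\|A\|/\Delta+2\varepsilon$. By Lemma 2.1, a.a.s. $w(Q_r^0)=w(R_r)\le b$ for all $r\le(1-\varepsilon)\Delta$. Apply Lemma 2.2 with $s=c=0$, $t=(1-\varepsilon)\Delta$, $\alpha=\varepsilon$ and $x=\varepsilon\Delta$, and apply (3) to the remaining time. We find that a.a.s.
$$F(\Delta)\le(1+\varepsilon)^2(\Delta+\|A\|+2\varepsilon\Delta)+4\varepsilon\Delta .$$
Since $\|A\|\le\Delta$ and $\varepsilon$ is arbitrary, the theorem follows.

**3. Expanders: proof of Theorem 1.2.** Let $T=p\Delta$. The edges that arrive by time $T$ form a copy of $G_p$ in random order, so we must estimate $F(T)$. It is at least the average degree of $G_p$, which is a.a.s. $(1+o(1))T$.

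For the upper bound we show that $F$ stays below a line of slope slightly more than 1. If it has done so up to now, then every vertex misses a positive proportion of the recent colors. By looking at successively more recent colors, we boost this proportion until we find a color that is free at nearly all vertices. An edge can get past that color only if it touches a small set, and then Lemma 2.2 applies with $b$ close to 1.

Fix $0<\varepsilon<1/10$. Let $\kappa=\varepsilon^4/1000$, and let $m$ be a positive integer with $(1-\varepsilon)^m\ln(1/\kappa)\le\kappa/\varepsilon^2$. Put
$$c(t)=\lfloor(1+4\varepsilon)t+\varepsilon T\rfloor,\qquad T'=\lfloor(1-\varepsilon)T\rfloor,$$
$$L_0=\lfloor\varepsilon\kappa T\rfloor,\qquad L_{j+1}=\lfloor\varepsilon L_j\rfloor\quad(0\le j\le m).$$
Each $L_j$ is of order $T$. The following four statements hold a.a.s. In (b) and (c), $t$ ranges over all integers in $(L_0,T']$, and we write $s_j=t-L_j$ and $c_j=c(s_j)$.

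(a) For all $r\le T'$, we have $\|R_r-J\|\le\kappa^2$ and the row sums of $R_r$ are at most $1+\kappa$.

(b) For each vertex $v$ and each $j\le m$, the number of edges at $v$ that arrive in $(s_j,t]$ and get a color above $c_j$ is at most
$$(1+\kappa)\int_{s_j}^t\sum_uQ_r^{c_j}(v,u)\,dr+\kappa L_j .$$

(c) If $F(s_{m+1})\le c_{m+1}$ and $w(Q_r^{c_{m+1}})\le1+\kappa+\varepsilon$ throughout $[s_{m+1},t]$, then $F(t)\le c_{m+1}+(1+3\varepsilon)L_{m+1}$.

(d) $F(L_0)\le\varepsilon T$ and $F(T)-F(T')\le4\varepsilon T$.

Indeed, (a) follows from Lemma 2.1 and $\lambda(G)\to0$, and (d) follows from (3). For (b) we use (2), and for (c) we use Lemma 2.2 with $\alpha=\varepsilon/4$ and $x=\varepsilon L_{m+1}$. The total failure probability in (b) and (c) is $O(nT)e^{-\Omega(T)}=o(1)$.

Assume (a)–(d), and let $T$ be large. We prove by induction that $F(t)\le c(t)$ for all integers $0\le t\le T'$. With (d) this gives $F(T)\le(1+9\varepsilon)T$, which is what we need.

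The claim holds for $t\le L_0$ by (d). Let $t>L_0$, so that $F(s_j)\le c_j$ for each $j$ by the induction hypothesis. Let $U_c$ be the set of vertices at which color $c$ is free at time $t$, and write $R(v,U)=\sum_{u\in U}R_t(v,u)$. Define
$$x_j(v)=\max\{R(v,U_c):\ 1\le c\le c_j,\ v\in U_c\},\qquad z_j(v)=\min\{1,\ \kappa+x_j(v)\},$$
where an empty maximum is 0. For $j\le m$, let $h_j(v)$ be the proportion of the colors in $(c_j,c_{j+1}]$ that are free at $v$ at time $t$.

LEMMA 3.1. *For each $j\le m$ we have*
$$h_j(v)\ge\varepsilon+(1-\varepsilon)z_j(v)-6\kappa\qquad\text{for every vertex }v,\tag{5}$$
*and*
$$\frac1n\sum_v\frac{h_j(v)}{z_{j+1}(v)}\le1+\kappa .\tag{6}$$

PROOF. Let $r\in[s_j,t]$. Since $t-r\le\kappa(\Delta-r)$, we have $R_r\ge(1-\kappa)R_t$ entrywise. If $u,v\in U_c$ for some $c\le c_j$, then $c$ is free at both at time $r$, so $Q_r^{c_j}(v,u)=0$. Hence by (a),
$$\sum_uQ_r^{c_j}(v,u)\le1+\kappa-(1-\kappa)x_j(v)\le1-z_j(v)+3\kappa .$$
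No color above $c_j$ is used by time $s_j$. So by (b), at most $(1-z_j(v)+6\kappa)L_j$ such colors are used at $v$ by time $t$. On the other hand,
$$c_{j+1}-c_j\ge(1+4\varepsilon)(1-\varepsilon)L_j-1\ge L_j/(1-\varepsilon),$$
and (5) follows.

Now let $c\le c_{j+1}$, with $U_c$ nonempty, and put $y=|U_c|/n$. The set $U_c$ consists of the vertices missed by a matching, so in the bipartite case it has equally many vertices on each side. Thus in both cases $J\mathbf 1_{U_c}=y\mathbf 1$, and (a) gives
$$\sum_v(R(v,U_c)-y)^2\le\kappa^4n .$$
So at most $\kappa^2n$ vertices have $R(v,U_c)<y-\kappa$. For these we use $z_{j+1}(v)\ge\kappa$, and every other $v\in U_c$ has $z_{j+1}(v)\ge y$. Therefore
$$\sum_{v\in U_c}\frac1{z_{j+1}(v)}\le\frac{|U_c|}y+\frac{\kappa^2n}\kappa=(1+\kappa)n .$$
This bound also holds if $U_c$ is empty. Averaging over $c\in(c_j,c_{j+1}]$ gives (6). $\square$

Let $a_j=\frac1n\sum_v\ln(1/z_j(v))$, so that $a_0\le\ln(1/\kappa)$. By (5) and the weighted arithmetic–geometric mean inequality,
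$$h_j(v)\ge(1-6\kappa/\varepsilon)\,z_j(v)^{1-\varepsilon}.$$
By (6) and Jensen's inequality, the average of $\ln(h_j(v)/z_{j+1}(v))$ is at most $\kappa$. Combining these facts,
$$a_{j+1}\le(1-\varepsilon)a_j+13\kappa/\varepsilon ,$$
and so $a_m\le14\kappa/\varepsilon^2$. Since $z\ge1-\ln(1/z)$, another use of (5) gives
$$\frac1n\sum_vh_m(v)\ge1-a_m-6\kappa\ge1-\varepsilon^2/50 .$$
Hence there is a color at most $c_{m+1}$ that is used, at time $t$, only at a set $S$ of at most $\varepsilon^2n/50$ vertices.

Let $I_S$ be the diagonal indicator matrix of $S$. For $r\le t$ we have $0\le Q_r^{c_{m+1}}\le I_SR_r+R_rI_S$ entrywise. Each column of $J$ has squared length at most $2/n$, so $\|JI_S\|\le(2|S|/n)^{1/2}\le\varepsilon/5$. By (a),
$$\|Q_r^{c_{m+1}}\|\le2\|R_rI_S\|\le2(\kappa^2+\varepsilon/5)\le\varepsilon .$$
Thus (c) applies, and $F(t)\le c_{m+1}+(1+3\varepsilon)L_{m+1}\le c(t)$. This completes the induction, and the proof of Theorem 1.2.

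**4. Exposing one color at a time.** From now on $H$ is a fixed $d$-regular simple graph with $d\ge3$. For each edge $\{i,j\}$ of $H$, the *arc* $ij$ is the edge of the subdivided graph that joins $i$, its *tail*, to the midpoint of $\{i,j\}$. Let $\mathcal E$ be the set of arcs. Two distinct arcs *meet* if they have the same tail, or if they are $ij$ and $ji$. The *greedy matching* of an ordering of $\mathcal E$ is found by scanning the arcs in order and selecting each arc that meets none of those already selected.

Until the end of Section 6 we work with a Poisson model. Copies of the arcs arrive in independent Poisson processes of rate 1 on $(0,\infty)$, and are colored by First-Fit. The copies of color $c$ can be found by deleting those with smaller colors and selecting greedily from the rest, in order of arrival.

Define a Markov chain $\theta(0),\theta(1),\dots$ on $[0,\infty)^{\mathcal E}$, with $\theta(0)=\mathbf 0$, as follows. Given the state $\theta$, take independent exponential variables $\xi_e$ with mean 1. Let $q_e=\theta_e+\xi_e$, and let $M$ be the greedy matching for increasing order of $q_e$. Put
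$$\tau_e=\min\{q_f:\ f\in M,\ f=e\text{ or }f\text{ meets }e\}.$$
The next state is given by $\theta'_e=\max\{\theta_e,\tau_e\}$. Write $\delta_e=\theta'_e-\theta_e$. Since $\tau_e\le q_e$, we have $0\le\delta_e\le\xi_e$.

LEMMA 4.1. *The chain can be realized so that, for each $c$, the state $\theta(c)$ is determined by the copies with colors at most $c$ and their arrival times. Given this information, the other copies of the arcs $e$ form independent Poisson processes of rate 1 on $(\theta_e(c),\infty)$.*

PROOF. Suppose that this holds for $c$. The first remaining copy of $e$ arrives at time $q_e=\theta_e(c)+\xi_e$, with $\xi$ as above. Color $c+1$ goes to these first copies for the arcs in $M$, and we define $\theta(c+1)$ by the rule above.

Fix a maximal matching $M$ and times $(q_f:f\in M)$. These determine the numbers $\tau_e$. Apart from ties, they describe color class $c+1$ exactly when each $f\in M$ has its first remaining copy at time $q_f=\tau_f$, and no $e\notin M$ has a remaining copy before time $\tau_e$. This is a separate condition for each arc $e$, concerning its process only up to time $\tau_e$. The statement for $c+1$ follows. $\square$

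LEMMA 4.2. *For every state $\theta$ and arc $e$,*
$$\mathbf E[\delta_e\mid\theta]=\mathbf{Pr}(e\in M\mid\theta).\tag{7}$$

PROOF. Condition on $\xi_f$ for all $f\ne e$. Run the greedy scan without $e$, and let $\sigma\le\infty$ be the first time at which it selects an arc meeting $e$. Then $e\in M$ exactly when $q_e<\sigma$, and $\tau_e=\min\{q_e,\sigma\}$. With $s=(\sigma-\theta_e)^+$, this says that $e\in M$ exactly when $\xi_e<s$, and that $\delta_e=\min\{\xi_e,s\}$. The conditional probability and the conditional mean are both $1-\exp(-s)$. $\square$

**5. Balance equations.** Let $\pi$ be an ordered partition of $\mathcal E$ into *classes*. An ordering of $\mathcal E$ *respects* $\pi$ if it lists earlier classes before later ones. Every arc is either selected or blocked when it is scanned. So the greedy matching $M$ of such an ordering has the following property.

(∗) For each arc $ij$, the matching $M$ contains an arc that has tail $i$ or equals $ji$, and that lies in the class of $ij$ or in an earlier class.

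The next lemma says what must happen if the chain can advance at full speed.

LEMMA 5.1. *Suppose that for every $\beta>0$,*
$$\mathbf{Pr}\Big(\limsup_{c\to\infty}\ \frac1c\min_e\theta_e(c)>\frac1d-\beta\Big)>0.\tag{8}$$
*Then there are an ordered partition $\pi$ and a random ordering of $\mathcal E$, whose possible values are exactly the orderings that respect $\pi$, such that its greedy matching $M$ satisfies*
$$\mathbf{Pr}(e\in M)=1/d\qquad\text{for every arc }e.\tag{9}$$

PROOF. We first extend the chain to a compact space. Let $\Omega$ be the closure in $[-\infty,\infty]^{\mathcal E\times\mathcal E}$ of the set of arrays $D_{ef}=\theta_e-\theta_f$. Each $D\in\Omega$ determines an ordered partition $\pi(D)$. The arcs $e$ and $f$ share a class if $D_{ef}$ is finite, and the class of $e$ is earlier if $D_{ef}=-\infty$.

Given $D\in\Omega$ and $\xi$, scan $e$ before $f$ when $D_{ef}+\xi_e-\xi_f<0$, and let $M$ be the greedy matching. Put
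$$\delta_e=\big(\min\{D_{fe}+\xi_f:\ f\in M,\ f=e\text{ or }f\text{ meets }e\}\big)^+,\qquad D'_{ef}=D_{ef}+\delta_e-\delta_f .$$
For finite arrays this is the step from Section 4. If a sequence of arrays converges to $D$, then for almost every $\xi$ their scanning orders eventually agree with that of $D$. Hence $M$, $\delta$ and $D'$ converge. It follows that $D'\in\Omega$, that $0\le\delta_e\le\xi_e$, and that (7) holds on all of $\Omega$.

Note that $\pi(D')=\pi(D)$. Also, given $D$, the scanning orders with positive probability are exactly those that respect $\pi(D)$, since $\xi$ has a positive density on $(0,\infty)^{\mathcal E}$.

We shall need the order statistics $\theta_{(1)}\le\theta_{(2)}\le\cdots$. Let $g_{e,r}(D)$ be the $r$th largest of the numbers $D_{ef}$, $f\in\mathcal E$. Let $\zeta_r$ be the $r$th smallest of the numbers $g_{e,r}(D)+\delta_e$, $e\in\mathcal E$. For finite arrays, $g_{e,r}=\theta_e-\theta_{(r)}$ and $\zeta_r=\theta'_{(r)}-\theta_{(r)}$. By continuity, on all of $\Omega$ we have $0\le\zeta_r\le\max_e\xi_e$ and
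$$g_{e,r}(D')=g_{e,r}(D)+\delta_e-\zeta_r .\tag{10}$$
Further, $g_{e,r}(D)$ is finite when the class of $e$ occupies position $r$ in the orderings that respect $\pi(D)$.

Next we construct a stationary distribution, by the Krylov–Bogolyubov argument. Let $D(c)$ be the array of $\theta(c)$. Consider the countable family of quantities $h$ consisting of the $\delta_e$, the $\zeta_r$, and $\varphi(D')$ for $\varphi$ in a countable dense subset of $C(\Omega)$. For each of them, $\bar h(D)=\mathbf E[h\mid D]$ is continuous, by dominated convergence. Let $h_c$ be the value of $h$ in the step from $\theta(c)$. The strong law for martingales with increments of bounded variance gives
$$\frac1T\sum_{c<T}\big(h_c-\bar h(D(c))\big)\to0\qquad\text{a.s.}\tag{11}$$

By (8), for each positive integer $l$ we may choose a sample path and a time $T_l\ge l$ such that $\min_e\theta_e(T_l)\ge(1/d-1/l)T_l$, and such that the first $l$ of the averages (11) are at most $1/l$ in absolute value at time $T_l$. Pass to a subsequence along which the empirical distribution of $D(0),\dots,D(T_l-1)$ converges weakly, to $\mu$ say. The sums of the $h_c$ telescope. So $\mu$ is stationary, and
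$$\mathbf E_\mu\delta_e=\lim_l\frac{\theta_e(T_l)}{T_l}\ge\frac1d,\qquad \mathbf E_\mu\zeta_r=\lim_l\frac{\theta_{(r)}(T_l)}{T_l}.$$

The matching $M$ contains at most one of the $d$ arcs with a given tail. By (7), therefore, $\mathbf E_\mu\delta_e=1/d$ for every $e$, and under $\mu$ the matching $M$ a.s. covers every vertex of $H$. In particular each $\theta_e(T_l)/T_l$ tends to $1/d$, and so
$$\mathbf E_\mu\zeta_r=1/d\qquad\text{for every }r.\tag{12}$$

Let $\pi$ be any value of $\pi(D)$ with positive probability under $\mu$, and let $\mathbf E_\pi$ and $\mathbf{Pr}_\pi$ refer to $\mu$ conditioned on this value. The conditioned law is again stationary. If two real random variables have the same law and an integrable difference, then the difference has mean zero, as we see by truncating both at $\pm K$ and letting $K\to\infty$. Applying this to (10), and using (7), we get
$$\mathbf{Pr}_\pi(e\in M)=\mathbf E_\pi\delta_e=\mathbf E_\pi\zeta_r$$
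whenever the class of $e$ occupies position $r$. Thus $\mathbf{Pr}_\pi(e\in M)$ is constant on each class. We call it the *rate* of the class.

We claim that the first class whose rate is not $1/d$, if there is one, has rate greater than $1/d$. Suppose instead that it has a smaller rate. Let $ij$ be one of its arcs, and let $s$ be the number of arcs with tail $i$ in this class or an earlier one. If $s=d$, then $i$ is covered with probability less than 1, which is false. If $s\le d-1$, then the expected number of arcs of $M$ as described in (∗) is less than $(s+1)/d\le1$, which contradicts (∗). This proves the claim.

Finally, suppose that $\mathbf E_\pi\zeta_r\ne1/d$ for some $\pi$ and $r$, and take $r$ as small as possible. By the claim, $\mathbf E_\pi\zeta_r\ge1/d$ for every $\pi$ of positive probability, with strict inequality for at least one. This contradicts (12). So all rates equal $1/d$, and the scanning order under any $\mathbf{Pr}_\pi$ is as required. $\square$

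**6. Proof of Theorem 1.3.** We first show that the balance equations cannot be satisfied.

LEMMA 6.1. *No ordered partition $\pi$ and random ordering have the properties in the conclusion of Lemma 5.1.*

PROOF. Suppose that they exist. Then any property that $M$ has almost surely is shared by the greedy matching of *every* ordering that respects $\pi$. By (9), one such property is that $M$ covers every vertex of $H$.

For a vertex $i$ of $H$, consider the earliest class that contains an arc with tail $i$, and let $S_i$ be the set of arcs with tail $i$ in that class. Let $ij\in S_i$. By (∗), $M$ contains an arc of $S_i\cup\{ji\}$, and here $ji$ may be omitted if its class is later than that of $S_i$. By (9), $|S_i|\ge d-1$. Moreover, if $|S_i|=d-1$, then the class of $ji$ is not later than that of $S_i$, and
$$M\text{ a.s. contains exactly one arc of }S_i\cup\{ji\},\tag{13}$$
since the number of such arcs is at least 1 and has mean 1.

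Suppose that some $i$ has $|S_i|=d-1$. Choose such an $i$ with the class of $S_i$ as early as possible, and let $ij\in S_i$. Then $ji\in S_j$. For otherwise $|S_j|=d-1$, and the class of $S_j$ would be strictly earlier than that of $S_i$.

We now build a matching $M_0$ that contains $ji$ and one arc from each $S_l$. For each vertex $l\ne j$, list the edges of $H$ that underlie arcs of $S_l$, omitting $\{i,j\}$. Since $d\ge3$, the list for $i$ is nonempty and every other list has at least two members. No edge is on more than two lists. So any $s$ lists together contain at least $\lceil(2s-1)/2\rceil=s$ edges. By Hall's theorem the lists have distinct representatives, and the corresponding arcs together with $ji$ form $M_0$.

Order each class with its arcs from $M_0$ first. Every other arc is then scanned after the arc of $M_0$ with the same tail, so the greedy matching is $M_0$. But $M_0$ contains both $ji$ and an arc of $S_i$, contrary to (13).

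Hence $|S_i|=d$ for every $i$, that is, all arcs with the same tail lie in one class. Choose a vertex $v$ whose arcs lie in the last class. Give each neighbor $j$ of $v$ the arc $jv$. By Hall's theorem as before, we may give the other vertices, apart from $v$, arcs on distinct edges of $H$. None of these edges contains $v$, so the chosen arcs form a matching.

Order each class with its chosen arcs first. Then all the chosen arcs are selected, and they block every arc with tail $v$. So $v$ is not covered, a contradiction. $\square$

By Lemmas 5.1 and 6.1, there is a constant $0<\beta<1/d$ such that
$$\limsup_{c\to\infty}\ \frac1c\min_e\theta_e(c)\le\frac1d-\beta\qquad\text{a.s.}$$
By Lemma 4.1, some copy with a color above $c$ arrives by time $\min_e\theta_e(c)+\xi$, where $\xi$ is exponential with mean 1. So a.a.s. such a copy arrives by time $(1/d-\beta/2)c$. Hence there is a constant $\eta>0$ such that, in the Poisson model, as $t\to\infty$,
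$$\text{a.a.s. at least }(1+2\eta)dt\text{ colors are used by time }t.\tag{14}$$

It remains to pass to $H^{(k)}$. Give its edges independent arrival times, uniform on $[0,k]$. Define $\gamma\in(0,1)$ by $(1+2\eta)(1-\gamma)=1+\eta$, and let $t=(1-\gamma)k$. The numbers of copies of the arcs that arrive by time $t$ are independent binomial variables $B(k,1-\gamma)$, whereas in the Poisson model they are independent $Po(t)$ variables. Given these numbers, the arrival times have the same law in both models. By Stirling's formula, uniformly over $0\le j\le k$,
$$\frac{\mathbf{Pr}(B(k,1-\gamma)=j)}{\mathbf{Pr}(Po(t)=j)}=\frac{\mathbf{Pr}(Po(\gamma k)=k-j)}{\mathbf{Pr}(Po(k)=k)}=O(1).$$
The number of arcs is fixed. So any event determined by time $t$ that holds a.a.s. in the Poisson model also holds a.a.s. for $H^{(k)}$. By (14), a.a.s.
$$\mathrm{FF}(H^{(k)})\ge(1+2\eta)dt=(1+\eta)\Delta,$$
and Theorem 1.3 is proved.

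**7. Concluding remarks.** We have seen that random order does not make First-Fit asymptotically optimal on bipartite multigraphs, even when the number of vertices is fixed and the degree tends to infinity. It does so on regular expanders and on graphs of small spectral radius, as soon as $\Delta/\ln n\to\infty$.

Our proof of Theorem 1.3 uses compactness and gives no numerical value for $\eta$. The examples are not regular, and their edges have multiplicity $\Delta/d$. This can be any small fixed fraction of $\Delta$, but $H^{(k)}$ has spectral radius $\Delta\sqrt{2/d}$, so by Theorem 1.1 the loss tends to 0 as $d\to\infty$.

It remains open whether $\mathrm{FF}(G)=(1+o(1))\Delta$ a.a.s. for all *simple* graphs with $\Delta/\ln n\to\infty$. A natural first case not covered by our results is the six-cycle with each vertex replaced by a large independent set.
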